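\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\mc{\mathscr}
\newcommand\stir[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\pa}{pa}

\begin{document}
\title{Enumeration of Markov Equivalence Classes\\ of Acyclic Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two acyclic digraphs are Markov equivalent if they define the same Bayesian network model. We use two-sort and virtual species to count the equivalence classes. We obtain a recurrence that gives the number of labeled classes in polynomial time, an equation for the cycle index, and a formula for the limiting ratio of classes to acyclic digraphs. We also count classes by arcs and in-degrees, and generate sparse classes uniformly at random in expected polynomial time.
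\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

An \emph{immorality} of an acyclic digraph is an induced subgraph $a\to c\leftarrow b$. Two acyclic digraphs are \emph{Markov equivalent} if they have the same underlying graph and the same immoralities. Verma and Pearl~\cite{VP} showed that this happens exactly when the two digraphs encode the same conditional independence statements. The equivalence classes are therefore the distinct Bayesian network models on a given set of variables. They correspond to the \emph{essential graphs} (also called \emph{CPDAGs}) of Andersson, Madigan and Perlman~\cite{AMP}.

Acyclic digraphs were counted by Robinson~\cite{R73,R77} and Stanley~\cite{S73} in the 1970s. Finding a comparable formula for the number $a_n$ of Markov equivalence classes on $n$ labeled vertices is a long-standing problem; see~\cite{GP,RSU,SU}. Gillispie and Perlman~\cite{GP} found $a_n$ for $n\le 10$ by computer search, and conjectured that the ratio of classes to acyclic digraphs tends to about $0.267$. Steinsky counted the classes of size one~\cite{St03}. He later gave recurrences for $a_n$~\cite{St13}, but these keep track of the number of cliques, a parameter with exponential range. Schmid and Sly~\cite{SS} proved that the ratio has a positive limit. As far as we know, no polynomial-time method for computing $a_n$ has been given.

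We show that $a_n$ is determined by
\[
\sum_{n\ge0}a_n\,\frac{x^n}{n!}\,\exp\bigl(2^n(e^{-x}-1)\bigr)=1 .
\]
The method comes from Gessel and Li's enumeration of point-determining graphs~\cite{GL}. They gather vertices with equal closed neighborhoods into blocks, which amounts to composing with the species $\mc E_+$ of nonempty sets. They also count graphs without endpoints by giving the endpoints a second sort $Y$ and then setting $Y=-X$. We combine the two devices. The role of the endpoints is played by the vertices that are a sink in \emph{some} member of the class. Unlike the sinks of a single digraph, two such vertices can be adjacent. But then they have the same closed neighborhood, so they can be gathered into blocks.

Section~\ref{sec-species} fixes the terminology, and section~\ref{sec-terminal} proves the species identity on which the paper rests (Theorem~\ref{thm-main}). In section~\ref{sec-count} we count labeled classes (Theorem~\ref{thm-labeled}) and unlabeled classes (Theorem~\ref{thm-cycle}). Section~\ref{sec-weight} adds weights (Theorem~\ref{thm-weight}), which lets us count by arcs, by in-degrees and by underlying graph. In section~\ref{sec-asym} we identify the constant of Gillispie and Perlman and show that the convergence is exponentially fast (Theorem~\ref{thm-asym}). Section~\ref{sec-random} gives an exactly uniform sampler for classes with a prescribed number of arcs and a prescribed bound on the in-degrees (Theorem~\ref{thm-sample}). The appendices contain a list of species and some computed values.

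\section{Combinatorial Species and Acyclic Digraphs}\label{sec-species}

We follow~\cite{BLL} for the theory of species. We write $\mc E$ for the species of sets. The cycle index of a species $F$ is
\[
Z_F=\sum_\lambda \fix F[\lambda]\,\frac{p_\lambda}{z_\lambda}.
\]
Here $\lambda$ runs over all partitions, $\fix F[\lambda]$ is the number of $F$-structures fixed by a permutation of cycle type $\lambda$, and $z_\lambda$ is the order of the centralizer of that permutation. Setting $p_k=x^k$ for all $k$ gives the generating series for unlabeled structures.

A two-sort species $F(X,Y)$ assigns a set of structures $F[U,S]$ to each pair of disjoint finite sets. The elements of $U$ have sort $X$ and those of $S$ have sort $Y$. Its cycle index is
\[
Z_F=\sum_{\lambda,\mu}\fix F[\lambda,\mu]\,\frac{p_\lambda[\mathbf x]}{z_\lambda}\,\frac{p_\mu[\mathbf y]}{z_\mu}.
\]
An $F(X,X+Y)$-structure on $(U,S)$ consists of a subset $U'\subseteq U$ and an $F$-structure on $(U\setminus U',\,U'\cup S)$. The cycle index of $F(X,X+Y)$ is obtained from $Z_F$ by replacing each $p_k[\mathbf y]$ with $p_k[\mathbf x]+p_k[\mathbf y]$. Thus the substitution $p_k[\mathbf y]=-p_k[\mathbf x]$, which corresponds to $Y=-X$, turns it into the cycle index of $F(X,0)$. A structure of the \emph{Cartesian product} $F\times G$ is an $F$-structure together with a $G$-structure on the same pair of sets.

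For a vertex $v$ of an acyclic digraph $D$, let $\pa(v)$ be the set of \emph{parents} of $v$, the vertices $u$ with an arc $u\to v$. A \emph{sink} is a vertex that is nobody's parent. The \emph{skeleton} of $D$ is its underlying graph. Adjacency, the neighborhood $N(v)$ and the closed neighborhood $\bar N(v)=N(v)\cup\{v\}$ always refer to the skeleton. As in~\cite{GL}, two vertices are \emph{strong siblings} if they have the same closed neighborhood. The \emph{center} of the immorality $a\to c\leftarrow b$ is $c$.

From now on a \emph{class} is a Markov equivalence class of acyclic digraphs. A class is determined by its skeleton and its immoralities. We denote the species of classes by $\mc M$. There is one class on the empty set.

If $C$ is a class on $V$ and $U\subseteq V$, then all members of $C$ induce Markov equivalent digraphs on $U$. We call their class the \emph{restriction} $C|U$, and we abbreviate $C|(V\setminus\{v\})$ to $C-v$.

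\section{Terminal Vertices}\label{sec-terminal}

\begin{dfn}
A vertex $v$ is \emph{terminal} in a class $C$ if it is a sink of some member of $C$.
\end{dfn}

Every nonempty class has a terminal vertex, and a terminal vertex stays terminal in every restriction that contains it. The following criterion is essentially the one that Dor and Tarsi~\cite{DT} use to extend partial orientations.

\begin{lem}\label{lem-local}
A vertex $v$ is terminal in $C$ if and only if the immoralities of $C$ that contain $v$ are exactly the triples $a\to v\leftarrow b$ in which $a$ and $b$ are distinct nonadjacent neighbors of $v$.
\end{lem}

\begin{proof}
If $v$ is a sink of a member of $C$, then the immoralities containing $v$ are as described. Conversely, suppose that they are as described. Take any $D\in C$ and direct every edge at $v$ toward $v$. The new digraph is acyclic, since $v$ is a sink in it and $D-v$ is acyclic. It has the same skeleton as $D$ and the same immoralities avoiding $v$. By assumption it also has the same immoralities containing $v$. So it belongs to $C$.
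\end{proof}

\begin{lem}\label{lem-siblings}
Adjacent terminal vertices are strong siblings.
\end{lem}

\begin{proof}
Let $u$ and $v$ be adjacent and terminal, and suppose that $a\in\bar N(v)\setminus\bar N(u)$. Then $a$ and $u$ are distinct nonadjacent neighbors of $v$, so $a\to v\leftarrow u$ is an immorality by Lemma~\ref{lem-local}. It contains $u$, but its center is not $u$. This contradicts Lemma~\ref{lem-local} for $u$. Hence $\bar N(v)\subseteq \bar N(u)$, and equality follows by symmetry.
\end{proof}

\begin{dfn}
A \emph{cap} on $(U,S)$ is a partition of $S$ into nonempty blocks, together with a subset $P_B\subseteq U$ for each block $B$. The sets $P_B$ may be empty and need not be distinct. We denote the two-sort species of caps by $\mc K(X,Y)$.
\end{dfn}

Let $\mc H(X,Y)$ be the two-sort species of classes whose terminal vertices have sort $Y$ and whose remaining vertices have sort $X$.

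\begin{thm}\label{thm-main}
For the species $\mc M$ of classes and the species $\mc K(X,Y)$ of caps, we have
\begin{equation}\label{eqn-main}
\mc H(X,X+Y)=\bigl(\mc M(X)\,\mc E(Y)\bigr)\times\mc K(X,Y),
\end{equation}
and $\mc H(X,0)=1$.
\end{thm}

\begin{proof}
The second statement says that only the empty class has no terminal vertex.

A structure on $(U,S)$ of the left side of~\eqref{eqn-main} is a class on $U\cup S$ in which every vertex of $S$ is terminal. A structure of the right side is a class $C_0$ on $U$ together with a cap. Given the latter, choose $D_0\in C_0$ and a linear order on each block. Form a digraph $D$ from $D_0$ by giving each $v\in B$ the following parents: the elements of $P_B$, and the elements of $B$ that precede $v$. Then $D$ is acyclic.

No arc goes from $S$ to $U$, so an immorality of $D$ that meets $S$ has its center $v$ in some block $B$. Its other two vertices are nonadjacent and lie in $B\cup P_B$. Each element of $B$ is adjacent to all the other elements of $B\cup P_B$, so both vertices lie in $P_B$. Thus the immoralities meeting $S$ are the triples $a\to v\leftarrow b$ with $v\in B$ and with $a,b\in P_B$ distinct and nonadjacent. It follows that the class of $D$ depends only on $C_0$ and the cap. We call it the \emph{extension} of $C_0$ by the cap. Every vertex of $S$ is terminal in the extension, because it can be put last in its block.

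The extension determines $C_0$, which is its restriction to $U$. It also determines the cap: the blocks are the components of the skeleton induced on $S$, and $P_B$ is the set of neighbors of $B$ in $U$.

Finally, let $C$ be any class on $U\cup S$ in which every vertex of $S$ is terminal. Let $B$ be a component of the skeleton induced on $S$. By Lemma~\ref{lem-siblings}, all vertices of $B$ have the same closed neighborhood, so this neighborhood is $B\cup P_B$ for some $P_B\subseteq U$. These sets form a cap. The extension $C'$ of $C|U$ by this cap has the same skeleton as $C$ and the same immoralities inside $U$. The vertices of $S$ are terminal in both $C$ and $C'$, so by Lemma~\ref{lem-local} the two classes also have the same immoralities meeting $S$. Hence $C'=C$.

Extension is therefore a bijection, and it commutes with relabeling.
\end{proof}

\section{Labeled and Unlabeled Classes}\label{sec-count}

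Let $T_j(t)=\sum_i\stir ji t^i$ be the Touchard polynomial, whose coefficients are the Stirling numbers of the second kind. Recall that $\sum_j T_j(t)\,y^j/j!=\exp(t(e^y-1))$.

\begin{thm}\label{thm-labeled}
The numbers $a_n$ of classes on $n$ labeled vertices satisfy
\begin{equation}\label{eqn-egf}
\sum_{n\ge0}a_n\,\frac{x^n}{n!}\,\exp\bigl(2^n(e^{-x}-1)\bigr)=1.
\end{equation}
Equivalently, $a_0=1$ and, for $n\ge1$,
\begin{equation}\label{eqn-rec}
a_n=\sum_{j=1}^n(-1)^{j-1}\binom nj\,T_j(2^{n-j})\,a_{n-j}.
\end{equation}
In particular, $a_n$ can be computed with $O(n^3)$ arithmetic operations on integers of $O(n^2)$ bits.
\end{thm}

\begin{proof}
If $|U|=n$ and $|S|=j$, then each block of a cap has $2^n$ choices for $P_B$, so there are $T_j(2^n)$ caps. By Theorem~\ref{thm-main}, the exponential generating series of $\mc H$ satisfies
\[
\mc H(x,x+y)=\sum_{n\ge0}a_n\frac{x^n}{n!}\exp\bigl(2^n(e^{y}-1)\bigr).
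\]
Setting $y=-x$ gives~\eqref{eqn-egf}, and comparing coefficients gives~\eqref{eqn-rec}. The recurrence uses $O(n^2)$ values of Touchard polynomials, each of degree at most $n$.
\end{proof}

For example,
\[
a_4=4\cdot8\cdot11-6\cdot20\cdot2+4\cdot22\cdot1-15=185.
\]
If we keep only the leading term of each $T_j$, which means allowing only blocks of size one, then~\eqref{eqn-rec} becomes Robinson's recurrence~\cite{R73} for acyclic digraphs.

Next we find the cycle index, as Robinson~\cite{R77} did for acyclic digraphs. For a partition $\lambda$, put $\gamma_k(\lambda)=\sum_i\gcd(k,\lambda_i)$. If $\sigma$ has cycle type $\lambda$, this is the number of cycles of $\sigma^k$.

\begin{thm}\label{thm-cycle}
The cycle index of $\mc M$ is determined by
\begin{equation}\label{eqn-cycle}
\sum_\lambda \fix\mc M[\lambda]\,\frac{p_\lambda}{z_\lambda}\,
\exp\Biggl(\sum_{k\ge1}\frac{2^{\gamma_k(\lambda)}}{k}
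\biggl(\exp\Bigl(-\sum_{i\ge1}\frac{p_{ki}}{i}\Bigr)-1\biggr)\Biggr)=1.
\end{equation}
The number of unlabeled classes on $n$ vertices can be computed in time $e^{O(\sqrt n)}$.
\end{thm}

\begin{proof}
Fix a permutation $\sigma$ of $U$ of cycle type $\lambda$. The series $\sum_\mu\fix\mc K[\lambda,\mu]\,p_\mu[\mathbf y]/z_\mu$ is the exponential generating series for pairs consisting of a permutation $\tau$ of $S$ and a cap fixed by $(\sigma,\tau)$. Here a cycle of $\tau$ of length $\ell$ has weight $p_\ell[\mathbf y]$. In such a pair $\tau$ permutes the blocks, so the pair is a set of cycles of blocks.

Consider a single cycle of $k$ blocks of size $j$, with one block $B$ distinguished. On a given set of $kj$ points there are $(kj)!/j!$ ways to choose the sequence of blocks $B,\tau B,\dots,\tau^{k-1}B$ and the $k-1$ bijections between consecutive blocks. Then $\tau$ is determined by the permutation $\tau^k$ of $B$, which is arbitrary. A cycle of length $i$ of this permutation comes from a cycle of length $ki$ of $\tau$. The set $P_B$ may be any of the $2^{\gamma_k(\lambda)}$ subsets of $U$ fixed by $\sigma^k$, and it determines the sets attached to the other blocks.

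We sum over $j\ge1$, divide by $k$ to forget the distinguished block, and apply the exponential formula. This gives
\[
\sum_\mu\fix\mc K[\lambda,\mu]\,\frac{p_\mu[\mathbf y]}{z_\mu}
=\exp\Biggl(\sum_{k\ge1}\frac{2^{\gamma_k(\lambda)}}{k}
\biggl(\exp\Bigl(\sum_{i\ge1}\frac{p_{ki}[\mathbf y]}{i}\Bigr)-1\biggr)\Biggr).
\]
By Theorem~\ref{thm-main}, the cycle index of $\mc H(X,X+Y)$ is obtained by multiplying this series by $\fix\mc M[\lambda]\,p_\lambda[\mathbf x]/z_\lambda$ and summing over $\lambda$. Setting $p_k[\mathbf x]=p_k$ and $p_k[\mathbf y]=-p_k$ gives~\eqref{eqn-cycle}.

The outer exponential in~\eqref{eqn-cycle} has constant term $1$. So the coefficient of $p_\nu$ expresses $\fix\mc M[\nu]$ in terms of the values at partitions of smaller integers. There are $e^{O(\sqrt n)}$ partitions of integers up to $n$, and all the coefficients involved have polynomially many bits. This proves the time bound.
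\end{proof}

Call a class \emph{connected} if its skeleton is connected, and let $\mc M^c$ be the species of connected classes. Every immorality lies in a single component of the skeleton, so $\mc M=\mc E\circ\mc M^c$. Inverting this composition (see~\cite{BLL}) gives the following formulas, in which $\mu$ is the M\"obius function.

\begin{cor}\label{cor-conn}
For the species $\mc M^c$ of connected classes, we have
\[
\mc M^c(x)=\log\mc M(x),\qquad
Z_{\mc M^c}=\sum_{k\ge1}\frac{\mu(k)}k\log\bigl(Z_{\mc M}\circ p_k\bigr).
\]
\end{cor}

\section{Weighted Classes}\label{sec-weight}

Suppose that we are given a weight $w(v,P)$ for each vertex $v$ and each set $P$ not containing $v$, with values in a commutative $\mathbb Q$-algebra. We say that $w$ is \emph{balanced} if
\begin{equation}\label{eqn-balanced}
w(u,P)\,w(v,P\cup\{u\})=w(v,P)\,w(u,P\cup\{v\})
\end{equation}
for all distinct $u,v\notin P$. The weight of an acyclic digraph is $w(D)=\prod_v w(v,\pa(v))$. The next lemma also follows from Chickering's theorem on reversals of covered arcs~\cite{Ch}.

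\begin{lem}\label{lem-invariant}
If $w$ is balanced, then all members of a class $C$ have the same weight $w(C)$.
\end{lem}

\begin{proof}
We use induction on the number of vertices. A member of $C$ with sink $v$ has weight $w_v=w(v,N(v))\,w(C-v)$. If $u$ is another terminal vertex of $C$, then it is terminal in $C-v$, so
\[
w_v=w(v,N(v))\;w(u,N(u)\setminus\{v\})\;w(C-u-v).
\]
If $u$ and $v$ are not adjacent, the right side is symmetric in $u$ and $v$. If they are adjacent, it is symmetric by Lemma~\ref{lem-siblings} and~\eqref{eqn-balanced}. Hence $w_u=w_v$.
\end{proof}

For a set $B=\{v_1,\dots,v_j\}$ disjoint from $P$, put
\[
w(B,P)=\prod_{i=1}^j w(v_i,P\cup\{v_1,\dots,v_{i-1}\}).
\]
By~\eqref{eqn-balanced}, this does not depend on the order of the $v_i$. Let $W(V)$ be the total weight of the classes on $V$, so that $W(\varnothing)=1$.

\begin{thm}\label{thm-weight}
For a balanced weight and a nonempty set $V$, we have
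\begin{equation}\label{eqn-weight}
W(V)=\sum_{\varnothing\ne S\subseteq V}(-1)^{|S|-1}\,W(V\setminus S)
\sum_{\pi}\prod_{B\in\pi}\ \sum_{P\subseteq V\setminus S}w(B,P),
\end{equation}
where $\pi$ runs over the partitions of $S$. If $|V|=n$, then $W(V)$ can be computed with $O(n^33^n)$ arithmetic operations.
\end{thm}

\begin{proof}
Sum $(-1)^{|S|}w(C)$ over all pairs in which $C$ is a class on $V$ and $S$ is a set of terminal vertices of $C$. The sum is zero, because each $C$ has a terminal vertex. The extension of $C_0$ by a cap has weight $w(C_0)\prod_Bw(B,P_B)$, so Theorem~\ref{thm-main} gives~\eqref{eqn-weight}.

For disjoint $B,U\subseteq V$, put $g_U(B)=\sum_{P\subseteq U}w(B,P)$. For a fixed $B$, all these sums can be found together in $O(n2^{n-|B|})$ operations. For a fixed $U$, the sums $\sum_\pi\prod_{B\in\pi}g_U(B)$, for all $S\subseteq V\setminus U$, are the values of $\sum_{k\le n}g_U^{*k}/k!$. Here $*$ is subset convolution, and $g_U(\varnothing)$ is taken to be $0$. One subset convolution on an $m$-set takes $O(m^22^m)$ operations~\cite{BHKK}. Summing these costs over $B$ and $U$ gives $O(n^33^n)$. The recurrence~\eqref{eqn-weight}, applied to all subsets of $V$, takes $O(3^n)$ further operations.
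\end{proof}

Every weight of the form $w(v,P)=f(P\cup\{v\})/f(P)$ is balanced, and the standard BDeu and BGe marginal likelihoods have this form. For these, $W(V)$ is the normalizing constant of the posterior when all models have equal prior probability. Tian and He~\cite{TH} obtained a $3^n n^{O(1)}$ algorithm for the corresponding sum over digraphs, in which each model is counted once for every member of its class.

The weight $w(v,P)=y_{|P|}$ is balanced, so the multiset of in-degrees is an invariant of a class. Let $a_n(\mathbf y)$ be the total weight of the classes on $n$ labeled vertices.

\begin{cor}\label{cor-degree}
We have
\[
\sum_{n\ge0}a_n(\mathbf y)\frac{x^n}{n!}
\exp\Biggl(\sum_{j\ge1}\frac{(-x)^j}{j!}\sum_{r=0}^n\binom nr\,y_ry_{r+1}\cdots y_{r+j-1}\Biggr)=1.
\]
In particular, if $a_n(q)$ counts the classes by their number of arcs, then
\[
\sum_{n\ge0}a_n(q)\frac{x^n}{n!}
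\exp\Biggl(\sum_{j\ge1}q^{\binom j2}(1+q^j)^n\,\frac{(-x)^j}{j!}\Biggr)=1.
\]
\end{cor}

\begin{proof}
If $|B|=j$ and $|P|=r$, then $w(B,P)=y_r\cdots y_{r+j-1}$. The first identity follows from~\eqref{eqn-weight} and the exponential formula. For the second, take $y_r=q^r$.
\end{proof}

The number $M(G)$ of classes with a given skeleton $G$ was studied for trees and some other families in~\cite{RSU}, and for bounded treewidth and degree in~\cite{Sh}. The following recurrence holds for all graphs, and computes $M(G)$ in time $3^nn^{O(1)}$.

\begin{cor}\label{cor-skeleton}
For a nonempty graph $G$, we have
\[
M(G)=\sum_S(-1)^{|S|-1}M(G-S),
\]
where $S$ runs over the nonempty sets of vertices in which any two adjacent vertices are strong siblings in $G$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm-main}, the number of classes with skeleton $G$ in which all vertices of $S$ are terminal is $M(G-S)$ if $S$ has the stated property, and is zero otherwise. Now apply inclusion-exclusion.
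\end{proof}

\section{Asymptotics}\label{sec-asym}

Let $d_n$ be the number of acyclic digraphs on $n$ labeled vertices, and put
\[
A(z)=\sum_{n\ge0}\frac{a_nz^n}{n!\,2^{\binom n2}},\qquad
D(z)=\sum_{n\ge0}\frac{d_nz^n}{n!\,2^{\binom n2}},\qquad
\phi_\ell(z)=\sum_{j\ge\ell}\stir j{j-\ell}\frac{(-z)^j}{j!\,2^{\binom j2}}.
\]
A $j$-set has at most $j!$ partitions, so $\sum_\ell|\phi_\ell(z)|$ converges uniformly on bounded sets.

We use two known facts. First, $D(z)=1/\phi_0(z)$~\cite{R73,S73}. Second, the zeros of $\phi_0$ are real, positive and simple~\cite{MFB}. The two smallest zeros are $\rho=1.4880785\ldots$ and $4.881\ldots$. Hence
\[
[z^n]D(z)=K\rho^{-n}+O(4^{-n}),\qquad K=-\frac1{\rho\,\phi_0'(\rho)}=1.741\ldots.
\]

\begin{thm}\label{thm-asym}
We have $a_n/d_n=c+O(2^{-n})$, where
\begin{equation}\label{eqn-constant}
c=1-\sum_{\ell\ge1}\phi_\ell(\rho)\,A(\rho/2^\ell)>0.
\end{equation}
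\end{thm}

\begin{proof}
The recurrence~\eqref{eqn-rec} says that
\[
\sum_{m+j=n}\frac{a_m}{m!}\,\frac{(-1)^j}{j!}\sum_{\ell=0}^j\stir j{j-\ell}2^{m(j-\ell)}
\]
is $1$ for $n=0$ and $0$ otherwise. Multiply by $z^n/2^{\binom n2}$, use $\binom n2=\binom m2+\binom j2+mj$, and sum over $n$. The result is $\sum_{\ell\ge0}\phi_\ell(z)A(z/2^\ell)=1$. That is,
\begin{equation}\label{eqn-functional}
A(z)=D(z)R(z),\qquad\text{where}\quad R(z)=1-\sum_{\ell\ge1}\phi_\ell(z)A(z/2^\ell).
\end{equation}

Since $0\le a_n\le d_n$, the series $A$ is analytic for $|z|<\rho$. So $R$ is analytic for $|z|<2\rho$. By~\eqref{eqn-functional}, $A$ extends to that disk, with at most a simple pole at $\rho$. Then $R$ extends to $|z|<4\rho$, with at most a simple pole at $2\rho$. Using~\eqref{eqn-functional} once more, we see that in the disk $|z|<4$ the only possible singularities of $A$ are simple poles at $\rho$ and $2\rho$. The residue of $A$ at $\rho$ is $R(\rho)=c$ times that of $D$. Therefore
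\[
[z^n]A(z)=cK\rho^{-n}+O\bigl((2\rho)^{-n}\bigr),
\]
which gives the estimate.

Positivity of the limit is known~\cite{SS}, and it can also be read from~\eqref{eqn-constant}. For $\ell\ge1$ we have $0<A(\rho/2^\ell)\le D(\rho/2)<2.6$. Direct evaluation gives $\phi_1(\rho)=0.3662\ldots$, $\phi_2(\rho)=-0.0477\ldots$ and $\sum_{\ell\ge3}|\phi_\ell(\rho)|<0.003$. Hence $c>1-2.6\cdot0.37>0$.
\end{proof}

The series in~\eqref{eqn-constant} converge quickly. Numerically $c\approx0.2671$, in agreement with the conjecture of Gillispie and Perlman. So the average class has about $3.74$ members.

\begin{cor}\label{cor-unlabeled}
The number of unlabeled classes on $n$ vertices is
\[
cK\,2^{\binom n2}\rho^{-n}\,\bigl(1+O(n^2(\rho/2)^n)\bigr).
\]
\end{cor}

\begin{proof}
By Burnside's lemma and Theorem~\ref{thm-asym}, it is enough to show that
\[
\sum_{\sigma\ne1}\fix\mc M[\sigma]=O\bigl(n!\,2^{\binom n2}\,n^22^{-n}\bigr).
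\]
If $\sigma$ moves $s$ points, then it moves at least $s(n-s)+\binom s2-s/2=s(2n-s-2)/2$ unordered pairs. So it has at most $\binom n2-s(2n-s-2)/4$ orbits on pairs. A class fixed by $\sigma$ has a skeleton fixed by $\sigma$, and a skeleton has at most $n!$ acyclic orientations. The sum is therefore at most
\[
n!\,2^{\binom n2}\sum_{s=2}^n n^s\,2^{-s(2n-s-2)/4}.
\]
In the last sum, the terms with $s\le4$ are $O(n^22^{-n})$. Each remaining term is at most $(n2^{-(n-2)/4})^s$, and these add up to $O(n^52^{-5n/4})$.
\end{proof}

\section{Random Classes}\label{sec-random}

Markov chains for sampling classes were studied in~\cite{HJY,BT}, the first of these with sparse classes in view. Without a sparsity constraint one can sample by rejection. One draws a uniform acyclic digraph, computes the size of its class by~\cite{WBL}, and accepts with the reciprocal probability. The acceptance rate is $a_n/d_n$, which is bounded below. This argument gives no bound when the number of arcs or the in-degrees are constrained. For that case we derive a recurrence with nonnegative coefficients.

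By Lemma~\ref{lem-siblings}, the terminal vertices of a class induce a disjoint union of complete graphs, which we call the \emph{terminal blocks}. A set of vertices is \emph{special} if it is the closed neighborhood of a terminal vertex. If $S$ is the set of all terminal vertices, then $P\mapsto P\cap S$ is a bijection from the special sets to the terminal blocks.

By Theorem~\ref{thm-main}, a class $C$ with a distinguished terminal vertex $v$ is equivalent to the class $C'=C-v$ together with an arbitrary subset $P=N(v)$ of its vertices.

\begin{lem}\label{lem-add}
Let $S'$ be the set of terminal vertices of $C'$.
\begin{enumerate}
\item If $P$ is special in $C'$, then the set of terminal vertices of $C$ is $S'\cup\{v\}$, and the terminal block of $v$ is $(P\cap S')\cup\{v\}$.
\item Otherwise, the set of terminal vertices of $C$ is $(S'\setminus P)\cup\{v\}$, and the terminal block of $v$ is $\{v\}$.
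\end{enumerate}
\end{lem}

\begin{proof}
A terminal vertex of $C$ other than $v$ lies in $S'$. So let $u\in S'$. If $u\notin P$, take a member of $C'$ with sink $u$ and add $v$ as a sink. This shows that $u$ is terminal in $C$.

Suppose that $u\in P$. If $u$ is terminal in $C$, then by Lemma~\ref{lem-siblings} its closed neighborhood in $C'$ is $P$. Conversely, if its closed neighborhood in $C'$ is $P$, then $C$ is the extension of $C'-u$ by the single block $B=\{u,v\}$ with $P_B=P\setminus\{u\}$. So $u$ is terminal in $C$. Both statements follow.
\end{proof}

Fix $k\ge0$, and consider only classes whose in-degrees are all at most $k$. Let $f(n,m,s,j,r)$ be the number of pairs $(C,v)$ such that
\begin{itemize}
\item $C$ is such a class on $n$ labeled vertices, with $m$ arcs and $s$ terminal vertices;
\item $v$ is a terminal vertex of degree $r$ whose terminal block has size $j$.
\end{itemize}
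Then $f$ vanishes for $r>k$, and its only nonzero value with $n=1$ is $f(1,0,1,1,0)=1$.

\begin{lem}\label{lem-positive}
Let $n\ge2$ and $0\le r\le k$. For $j\ge2$ we have
\begin{equation}\label{eqn-big}
f(n,m,s,j,r)=\frac n{j-1}\,f(n-1,m-r,s-1,j-1,r-1).
\end{equation}
For $j=1$ we have
\begin{equation}\label{eqn-one}
f(n,m,s,1,r)=n\sum_{s',j',r'}\omega(s',j',r')\,f(n-1,m-r,s',j',r'),
\end{equation}
where, with $i=s'-s+1$,
\[
\omega(s',j',r')=\frac1{s'}\binom{s'}i\binom{n-1-s'}{r-i}-
\begin{cases}1/j'&\text{if $j'=i$ and $r'=r-1$,}\\0&\text{otherwise.}\end{cases}
\]
Every term of~\eqref{eqn-one} is nonnegative.
\end{lem}

\begin{proof}
There are $n$ choices for $v$. Since $|P|=r\le k$, the class $C$ satisfies the bound on in-degrees if and only if $C'$ does.

Suppose that $j\ge2$. By Lemma~\ref{lem-add}, $C'$ has $s-1$ terminal vertices, and $P$ is the closed neighborhood of the vertices in a terminal block of size $j-1$. These vertices have degree $r-1$ in $C'$. Each such block is counted once for each of its $j-1$ vertices, which gives~\eqref{eqn-big}.

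Suppose that $j=1$ and that $C'$ has $s'$ terminal vertices. By Lemma~\ref{lem-add}, $P$ must be an $r$-set that contains exactly $i$ terminal vertices and is not special. Call such a set \emph{admissible}. The number of admissible sets is $\binom{s'}i\binom{n-1-s'}{r-i}$ minus the number of terminal blocks of size $i$ whose vertices have degree $r-1$. This equals
\begin{equation}\label{eqn-spread}
\sum_u\omega(s',j_u,r_u),
\end{equation}
where $u$ runs over the terminal vertices of $C'$, $j_u$ is the size of the block of $u$, and $r_u$ is the degree of $u$. Summing over $C'$ gives~\eqref{eqn-one}.

Finally, suppose that some terminal vertex $u$ has $j_u=i$ and $r_u=r-1$. Its closed neighborhood shows that $\binom{n-1-s'}{r-i}\ge1$. Also $\frac1{s'}\binom{s'}i=\frac1i\binom{s'-1}{i-1}\ge\frac1i$. So $\omega(s',j_u,r_u)\ge0$.
\end{proof}

\begin{thm}\label{thm-sample}
Given $n\ge1$, $m$ and $k$, consider the classes on $n$ labeled vertices that have $m$ arcs and all in-degrees at most $k$. If there is such a class, then one can be generated exactly uniformly, from fair random bits, in expected time bounded by a polynomial in $n$ alone.
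\end{thm}

\begin{proof}
We may assume that $k<n$. By Lemma~\ref{lem-positive}, the table of values of $f$ can be computed in polynomial time. We represent a class by one of its members, and find its terminal vertices with Lemma~\ref{lem-local}.

We first generate, by recursion on $n$, a uniform pair $(C,v)$ with given parameters $(n,m,s,j,r)$. The case $n=1$ is trivial. For $n\ge2$, choose $v$ uniformly and work on the other $n-1$ vertices.

If $j\ge2$, generate a uniform pair $(C',u)$ with the parameters on the right side of~\eqref{eqn-big}, and let $P$ be the closed neighborhood of $u$. Each possible $(C',P)$ arises from exactly $j-1$ pairs, so it is uniform.

If $j=1$, choose a term of~\eqref{eqn-one} with probability proportional to its value, and generate a uniform pair $(C',u)$ with the parameters of that term. The probability of $(C',u)$ is proportional to $\omega(s',j_u,r_u)$. So, by~\eqref{eqn-spread}, the probability of $C'$ is proportional to its number of admissible sets. Now choose an admissible set $P$ uniformly. To do this, number the $r$-sets that contain exactly $i$ terminal vertices, and skip the numbers of the special ones, of which there are fewer than $n$. Again $(C',P)$ is uniform.

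In both cases, add $v$ as a sink with parent set $P$.

To obtain a uniform class, choose $(s,j,r)$ with probability proportional to $f(n,m,s,j,r)/s$, generate a uniform pair with these parameters, and forget $v$. A class with $s$ terminal vertices occurs in $s$ pairs, each of relative weight $1/s$, so all classes are equally likely.

There is one recursive call for each vertex. Every random choice has rational probabilities of polynomial bit length, so it can be made exactly in expected polynomial time.
\end{proof}

\appendix

\section{Index of Species}

\begin{tabular}{ll}
$X$, $Y$ & singletons of the two sorts.\\[3pt]
$\mc E$ / $\mc E_+$ & sets / nonempty sets.\\[3pt]
$\mc M$ / $\mc M^c$ & Markov equivalence classes / connected classes.\\[3pt]
$\mc H(X,Y)$ & classes with terminal vertices of sort $Y$ and the others of sort $X$.\\[3pt]
$\mc K(X,Y)$ & caps.
\end{tabular}

\section{Cycle Indices and Numerical Values}

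Theorem~\ref{thm-cycle} gives
\begin{align*}
Z_{\mc M}&=1+p_1+(p_1^2+p_2)+\Bigl(\tfrac{11}6p_1^3+\tfrac52p_1p_2+\tfrac23p_3\Bigr)\\
&\quad+\Bigl(\tfrac{185}{24}p_1^4+\tfrac{31}4p_1^2p_2+\tfrac{17}8p_2^2+\tfrac53p_1p_3+\tfrac34p_4\Bigr)\\
&\quad+\Bigl(\tfrac{4391}{60}p_1^5+\tfrac{265}6p_1^3p_2+\tfrac{61}4p_1p_2^2+\tfrac{31}6p_1^2p_3
+\tfrac{11}6p_2p_3+2p_1p_4+\tfrac25p_5\Bigr)+\cdots.
\end{align*}
The next values come from Theorems~\ref{thm-labeled} and~\ref{thm-cycle} and Corollary~\ref{cor-conn}.
\begin{center}
\begin{tabular}{l|rrrrr}
$n$&1&2&3&4&5\\\hline
labeled&1&2&11&185&8782\\
labeled connected&1&1&7&147&7881\\
unlabeled&1&2&5&20&142\\
unlabeled connected&1&1&3&14&119
\end{tabular}
\end{center}
Continuing, we find $a_6=1067825$ and $a_7=312510571$, and there are $2201$ unlabeled classes on six vertices. The values of $a_n$ agree with those found by computer search in~\cite{GP}.

\end{document}
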